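\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand\E{{\mathbb E}}
\newcommand\T{{\mathbb T}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\bk{{\mathbf k}}
\newcommand\Var{{\mathrm{Var}}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf \Large A short proof of the strong invariance principle with rates
for ergodic automorphisms of the torus}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip10pt
\noindent{\it Key words}: Strong approximation, toral automorphisms,
random perturbations, shadowing.
\vskip5pt

\begin{center}
{\bf Abstract}
\end{center}
Consider an ergodic automorphism $T$ of $\T^d$, hyperbolic or not. Under two
conditions on the Fourier coefficients of $f$, Dedecker, Merlev\`ede and P\`ene
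approximated $f\circ T+\dots+f\circ T^n$ by Gaussian sums with an almost sure
error $o(n^{1/p}\log n)$, for $p\in]2,4]$. We give a short proof of their
theorem. Adding a small noise to the dynamics produces a Markov chain which
follows a true orbit, and whose past and future are exactly independent across
a logarithmic gap. The argument works for every $p>2$, weakens one of the two
conditions to $f\in{\mathbb L}^p$, and gives the error
$o(n^{1/p}(\log n)^{1-1/p})$.

\section{Introduction}

The torus $\T^d=\R^d/\Z^d$ carries its Haar probability measure, and a random
point with this law is called uniform. The symbols $\E$ and $\|\cdot\|_p$ refer
to this measure or to the probability space at hand. We write $|\cdot|$ for the
maximum norm on $\R^d$, and $e_\bk(x)=e^{2i\pi\langle\bk,x\rangle}$ for
$\bk\in\Z^d$.

Fix an ergodic automorphism $T$ of $\T^d$ and a centered real function
$f=\sum_\bk c_\bk e_\bk$ in ${\mathbb L}^2$. The strong invariance principle
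with rate $r_n$ asserts that there are independent identically distributed (iid)
centered Gaussian variables $Z_i$, on an enlargement of $\T^d$, such that
\begin{equation}\label{sip}
\sup_{1\le k\le n}\Big|\sum_{i=1}^k f\circ T^i-\sum_{i=1}^k Z_i\Big|=o(r_n)
\quad\text{almost surely.}
\end{equation}
Le Borgne \cite{LB} obtained it with $r_n=(n\log\log n)^{1/2}$, under a
logarithmic decay of the tails of $\sum|c_\bk|^2$. Dedecker, Merlev\`ede and
P\`ene \cite{DMP1} then obtained rates of order $n^{1/p}$ up to logarithms, for
$p\in]2,4]$. The main result of their second paper \cite[Theorem 2.2]{DMP2}
gives $r_n=n^{1/p}\log n$ for $p\in]2,4]$ if, for some $R>0$ and all integers
$b>1$,
\begin{equation}\label{F1}
\sum_{|\bk|\ge b}|c_\bk|^q\le R\log^{-\theta}(b)
\quad\text{for some $\theta>1$, where $q=p/(p-1)$,}
\end{equation}
and
\begin{equation}\label{F2}
\sum_{|\bk|\ge b}|c_\bk|^2\le R\,b^{-\zeta}\quad\text{for some $\zeta>0$.}
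\end{equation}
Their proof is a martingale approximation. It needs the filtration of Lind
\cite{Lind} and Le Borgne \cite{LB}, the estimates of conditional first and
second moments from \cite{DMP1}, a time-dependent Fourier truncation, and a
control of the conditional variances of a non-stationary martingale. It ends
with a strong approximation theorem of Shao \cite{Shao93}.

We show that none of these steps is necessary. We replace the orbit by the
Markov chain $x_n=Tx_{n-1}+\varepsilon_n$, where the noise $\varepsilon_n$ is
polynomially small and has a compactly supported characteristic function. The
first property makes the chain follow a true orbit. The second makes it forget
its past completely in $O(\log n)$ steps. For such a chain, the problem reduces
to sums of independent variables. The only deep result that we use is
Sakhanenko's theorem \cite{Sak} on such sums, which takes the place of Shao's
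theorem. Nothing is used from \cite{DMP1,DMP2}.

The ingredients have earlier sources. The reduction to independent variables
(condition on separating variables, apply Sakhanenko's theorem, regroup, apply
it again) is due to Berkes, Liu and Wu \cite{BLW}, who treat functions of iid
sequences. Their method gives rates beyond $n^{1/4}$ for dilating endomorphisms
of the torus \cite{CDM} and for H\"older observables of quickly mixing systems
\cite{CDKM}. The arithmetic estimate \eqref{escape} below is a variant of a
lemma of Katznelson \cite{Katz}, proved here by the classical pigeonhole
argument of Siegel's lemma. Fannjiang and Wo{\l}owski \cite{FW} showed that
noisy ergodic automorphisms relax in a time logarithmic in the size of the
noise. Smoothing by variables with compactly supported characteristic functions
is a standard device, used for strong approximations by Gou\"ezel \cite{Gou}.
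Formula \eqref{delta} is the linear case of the shadowing construction of Anosov
and Bowen (see \cite{Bow}). What we add is the choice of a perturbation which
gives exact independence and shadowing at once, even when $T$ has eigenvalues of
modulus one.

\section{Strong approximation for ergodic automorphisms of the torus}

An automorphism $T$ of $\T^d$ is induced by an integer matrix $S$ of determinant
$\pm1$, whose transpose we denote by $S^*$. It preserves the Haar measure, and
its ergodicity is equivalent to the absence of roots of unity among the
eigenvalues of $S$.

\begin{Theorem}\label{main}
Assume that $T$ is ergodic and let $p\in]2,\infty[$. Let
$f\in{\mathbb L}^p(\T^d)$ be a centered real function satisfying \eqref{F2}.
Then
\begin{equation}\label{sigma}
\sigma^2=\sum_{h\in\Z}\E(f\cdot f\circ T^h)
\end{equation}
is an absolutely convergent series, and $\T^d\times[0,1]$ carries iid variables
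$Z_i$ with law ${\mathcal N}(0,\sigma^2)$ for which \eqref{sip} holds with
$$r_n=n^{1/p}(\log n)^{1-1/p}.$$
\end{Theorem}

This contains the main theorem of \cite{DMP2}.

\begin{Corollary}[Dedecker, Merlev\`ede and P\`ene]\label{cor}
Assume that $T$ is ergodic and let $p\in]2,4]$. If a centered real function $f$
satisfies \eqref{F1} and \eqref{F2}, then the series \eqref{sigma} is absolutely
convergent, and \eqref{sip} holds with $r_n=n^{1/p}\log n$ and variables $Z_i$
of variance $\sigma^2$.
\end{Corollary}

Theorem \ref{main} also goes beyond the exponent $1/4$. If $f$ is bounded and
satisfies \eqref{F2}, as does the centered indicator function of a box, it gives
the rate $n^\epsilon$ for each $\epsilon>0$. On the other hand, it does not
contain the result of \cite{DMP1}, which covers some lacunary series violating
\eqref{F2}.

Section \ref{proofs} constructs the Markov chain and contains everything that is
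specific to the torus. The strong approximation of the chain is a general fact,
proved in the Appendix.

\section{Proofs of Theorem \ref{main} and Corollary \ref{cor}}\label{proofs}

We fix a Borel version of $f$. The constants implied by $\ll$ and $O(\cdot)$ do
not depend on the running variables.

\subsection{Proof of Theorem \ref{main}}

Take a smooth real function $g$ supported in $[-1/2,1/2]^d$ with $\int g^2=1$,
and let $\hat g(u)=\int g(s)e^{-2i\pi\langle s,u\rangle}ds$. Let
$(\xi_n)_{n\ge1}$ be iid with density $|\hat g|^2$ on $\R^d$. Then
$\E|\xi_1|<\infty$ and, by Plancherel's formula,
\begin{equation}\label{band}
\varphi(t):=\E\big(e^{2i\pi\langle t,\xi_1\rangle}\big)=\int g(s+t)g(s)\,ds=0
\quad\text{if $|t|>1$.}
\end{equation}
Put $\alpha=d+6+6/\zeta$ and $\varepsilon_n=n^{-\alpha}\xi_n$. Starting from a
uniform point $x_0$ independent of the noise $(\xi_n)$, define the Markov chain
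$$x_n=Tx_{n-1}+\varepsilon_n \pmod{\Z^d},\qquad n\ge1 .$$
Given the noise, $x_n$ is a fixed translate of $T^nx_0$. So each $x_n$ is
uniform and independent of the noise. We need three properties of this chain.

\begin{Lemma}\label{indep}
There is $K>0$ such that $(x_j)_{j\le l}$ and $(x_j)_{j\ge n}$ are independent
whenever $0\le l<n$ and $n-l\ge K\log(n+1)$.
\end{Lemma}

\begin{Lemma}\label{shadow}
There is a uniform point $y$, on the same probability space, such that
$\|f(T^ny)-f(x_n)\|_2\ll n^{-3}$ for $n\ge1$.
\end{Lemma}

\begin{Lemma}\label{var}
The series \eqref{sigma} is absolutely convergent, and
$\|\sum_{j=1}^nf(x_j)\|_2^2=n\sigma^2+O(1)$.
\end{Lemma}

By Lemmas \ref{indep} and \ref{var}, Theorem \ref{markov} of the Appendix
applies. It gives a Brownian motion $W$ with
$\sum_{j\le n}f(x_j)-W(\sigma^2n)=o(r_n)$ almost surely. By Lemma \ref{shadow},
$\sum_j|f(T^jy)-f(x_j)|$ is almost surely finite, so we may replace $x_j$ by
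$T^jy$. Put $Z_i=W(\sigma^2i)-W(\sigma^2(i-1))$. Since $r_n$ increases to
infinity, \eqref{sip} holds along the orbit of $y$. As $y$ is uniform, the
transfer theorem (fact (B) of the Appendix) realizes the $Z_i$ on
$\T^d\times[0,1]$. It remains to prove the lemmas.

\bigskip

\noindent{\bf Proof of Lemma \ref{indep}.}
We first show that there is $C>0$ such that, for all $\bk\in\Z^d\setminus\{0\}$,
$b\ge2$ and $m\ge1$,
\begin{equation}\label{escape}
\max_{0\le j<m}|(S^*)^j\bk|\le b\quad\Longrightarrow\quad m<C\log b .
\end{equation}
Each monic irreducible factor over ${\mathbb Q}$ of the characteristic
polynomial of $S$ has integer coefficients, and its roots are neither zero nor
roots of unity. By Kronecker's theorem it has a root of modulus greater than
$1$. Hence there is an integer $L\ge1$ such that each factor has a root
$\lambda$ with $|\lambda|^L\ge2$. A nonzero polynomial $Q$ with coefficients in
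$\{-1,0,1\}$ has no root of modulus at least $2$, since there its leading term
exceeds the sum of the others. So none of the factors divides $Q(X^L)$, and the
matrix $Q((S^*)^L)$ is invertible.

Let $r=\lceil m/L\rceil$. By what precedes, the $2^r$ integer vectors
$$\sum_{j\in J}(S^*)^{jL}\bk,\qquad J\subseteq\{0,\dots,r-1\},$$
are distinct. Under the hypothesis of \eqref{escape}, their norms are at most
$rb$. Thus $2^r\le(3rb)^d\ll2^{r/2}b^d$, which gives $m\le Lr\ll\log b$ and
proves \eqref{escape}.

Now $x_n=T^{n-l}x_l+\sum_{j=0}^{n-l-1}S^j\varepsilon_{n-j}$, so that
$$
\E\big(e_\bk(x_n)\,|\,x_0,\dots,x_l\big)
=e_\bk(T^{n-l}x_l)\prod_{j=0}^{n-l-1}\varphi\big((n-j)^{-\alpha}(S^*)^j\bk\big).
$$
Take $K=C\alpha$ and $b=(n+1)^\alpha$. If $n-l\ge K\log(n+1)$ and $\bk\ne0$,
then \eqref{escape} gives some $j<n-l$ with $|(S^*)^j\bk|>b$, and the
corresponding factor vanishes by \eqref{band}. So $x_n$ is uniform conditionally
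on $(x_0,\dots,x_l)$. The Markov property extends this independence to
$(x_j)_{j\ge n}$. $\square$

\bigskip

\noindent{\bf Proof of Lemma \ref{shadow}.}
Let $\Pi_-$ and $\Pi_+$ be the spectral projections of $S$ for the eigenvalues
of modulus $<1$ and $\ge1$ respectively. By the Jordan form, there is
$\rho\in]0,1[$ such that $\|S^j\Pi_-\|\ll\rho^j$ and
$\|S^{-j}\Pi_+\|\ll(j+1)^{d-1}$ for $j\ge0$. For $n\ge0$, put
\begin{equation}\label{delta}
\delta_n=\sum_{j>n}S^{n-j}\Pi_+\varepsilon_j-\sum_{j=1}^nS^{n-j}\Pi_-\varepsilon_j .
\end{equation}
The series converges absolutely, almost surely and in ${\mathbb L}^1$, and
$$
\E|\delta_n|\ll\sum_{j>n}j^{d-1-\alpha}+\sum_{j=1}^n\rho^{n-j}j^{-\alpha}
\ll(n+1)^{d-\alpha}.
$$
Since $\delta_n=S\delta_{n-1}-\varepsilon_n$, we have
$x_n+\delta_n=T(x_{n-1}+\delta_{n-1})$. Hence $y=x_0+\delta_0$ satisfies
$T^ny=x_n+\delta_n$ for all $n$.

Given the noise, $\delta_n$ is fixed and $x_n$ is uniform. For $n=0$ this shows
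that $y$ is uniform. It also allows us to apply Parseval's identity
conditionally on the noise. Using $|e_\bk(h)-1|^2\ll\min(1,|\bk||h|)$ and
\eqref{F2}, we get, for every integer $b>1$,
$$
\|f(T^ny)-f(x_n)\|_2^2=\sum_\bk|c_\bk|^2\,\E|e_\bk(\delta_n)-1|^2
\ll b\,\E|\delta_n|+b^{-\zeta}.
$$
For $b=\lceil(n+1)^{6/\zeta}\rceil$, both terms are $O(n^{-6})$. $\square$

\bigskip

\noindent{\bf Proof of Lemma \ref{var}.}
Let $\gamma_h=\E(f\cdot f\circ T^h)=\gamma_{-h}$ and, for $1\le l\le n$, let
$\Delta_{l,n}=\E(f(x_l)f(x_n))-\gamma_{n-l}$. As
$\gamma_{n-l}=\E(f(T^ly)f(T^ny))$, Lemma \ref{shadow} and the Cauchy--Schwarz
inequality give $|\Delta_{l,n}|\ll l^{-3}$. If $n$ is large and $l\le n/2$,
Lemma \ref{indep} gives $\Delta_{l,n}=-\gamma_{n-l}$. Taking $n=2l$, we find
$|\gamma_l|\ll l^{-3}$, so \eqref{sigma} is absolutely convergent. Treating
$l>n/2$ and $l\le n/2$ separately, we then find $|\Delta_{l,n}|\ll n^{-3}$ for
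all $l\le n$. Thus $\sum_{l,n}|\Delta_{l,n}|$ and $\sum_h|h\gamma_h|$ are finite,
and
$$
\Big\|\sum_{j=1}^nf(x_j)\Big\|_2^2=\sum_{|h|<n}(n-|h|)\gamma_h+O(1)
=n\sigma^2+O(1).\quad\square
$$

\subsection{Proof of Corollary \ref{cor}}

By \eqref{F1}, the sequence $(c_\bk)$ belongs to $\ell^q(\Z^d)$. The
Hausdorff--Young inequality gives $f\in{\mathbb L}^p$, and Theorem \ref{main}
applies. $\square$

\section{Appendix}

We prove here the result on Markov chains used above. The proof is a Markovian
version of the conditioning argument of \cite[Section 3]{BLW}.

\begin{Theorem}\label{markov}
Let $(x_n)_{n\ge0}$ be a Markov chain on a Polish space, not necessarily
homogeneous, such that all the $x_n$ have the same law and the conclusion of
Lemma \ref{indep} holds. Let $p>2$, and let $f$ be a real Borel function such
that $f(x_0)$ is centered and in ${\mathbb L}^p$. Assume that
$U_n=\sum_{j=1}^nf(x_j)$ satisfies $\E(U_n^2)=n\sigma^2+O(1)$. Then there is a
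standard Brownian motion $W$, on an extension of the probability space, such
that
$$U_n-W(\sigma^2n)=o\big(n^{1/p}(\log n)^{1-1/p}\big)\quad\text{almost surely.}$$
\end{Theorem}

We use three published results. The last two only serve to combine couplings.

\begin{itemize}
\item[(A)] {\it Sakhanenko's theorem} (\cite{Sak}; see also \cite{Shao95,GZ}).
For each $r>2$ there is a constant $C_r$ with the following property. Any
independent centered real variables $Y_1,\dots,Y_n$ in ${\mathbb L}^r$ can be
coupled with iid standard Gaussian variables $N_1,\dots,N_n$ so that
$$
\E\max_{k\le n}\Big|\sum_{i=1}^k\big(Y_i-\|Y_i\|_2N_i\big)\Big|^r
\le C_r\sum_{i=1}^n\E|Y_i|^r .
$$
\item[(B)] {\it Transfer} \cite[Theorem 6.10]{Kal}. Let $F$, defined on
$\Omega$, and $(F',G')$ be random elements of Polish spaces, with $F$ and $F'$
equal in law. Then there is $G$ on $\Omega\times[0,1]$ such that $(F,G)$ has the
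law of $(F',G')$.
\item[(C)] {\it Measurable selection} \cite[Theorem 18.1]{Kec}. A Borel subset
of a product of two Polish spaces contains the graph of a universally measurable
map defined on its projection to the first factor.
\end{itemize}

Let $(H_i)_{i\ge1}$ be a positive sequence increasing to infinity. For two
random real sequences, write $F_k\approx G_k$ if their laws have a coupling
under which $F_k-G_k=o(H_k)$ almost surely. This relation is transitive by (B).

The function $\psi(t)=\int_0^t\min(s,1)^{p-1}ds$ is convex and increasing on
$[0,\infty[$, with
$$
p^{-1}\min(t,t^p)\le\psi(t)\le\min(t,t^p),\qquad
\psi(ct)\le c^p\psi(t)\quad\text{for }c\ge1 .
$$
Call a random sequence $(Y_i)$ {\it small} if
$\sum_i\E\,\psi(Y_i^2/H_i^2)<\infty$. This implies $Y_i\in{\mathbb L}^2$, and
$Y_i=o(H_i)$ almost surely. Sums of two small sequences are small, and so are
sequences dominated in absolute value by a small one. If $(Y_i)$ is small, then
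so are:
\begin{itemize}
\item $(Y_{i-1})$, with $Y_0=0$, because $H_i$ increases;
\item $(\E(Y_i^2|{\mathcal G})^{1/2})$ for any $\sigma$-algebra ${\mathcal G}$,
by Jensen's inequality;
\item $(Y_i(1+|N_i|))$, if $N_i$ is standard Gaussian and independent of $Y_i$,
by the bound on $\psi(ct)$.
\end{itemize}

The following lemma is a truncated and conditional form of a known consequence
of (A) (see \cite{Shao95}).

\begin{Lemma}\label{gauss}
Let $z$ be a random element of a Polish space, and let $(Y_i)$ be a small
sequence whose terms are independent conditionally on $z$. Put
$\mu_i=\E(Y_i|z)$ and $V_i=\Var(Y_i|z)$. If the $N_i$ are iid standard Gaussian
and independent of $z$, then
$$\sum_{i=1}^kY_i\approx\sum_{i=1}^k\big(\mu_i+\sqrt{V_i}\,N_i\big).$$
\end{Lemma}

\noindent{\bf Proof of Lemma \ref{gauss}.}
Suppose first that $z$ is constant. Since $|\mu_i|\le\|Y_i\|_2$, the sequence
$(Y_i-\mu_i)$ is small, and we may assume $\mu_i=0$. Write
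$Y_i/H_i=Y_i'+Y_i''$, where $Y_i'$ is $H_i^{-1}Y_i{\bf 1}_{|Y_i|\le H_i}$ minus
its mean. Smallness gives
$$\sum_i\E|Y_i'|^{2p}<\infty\quad\text{and}\quad\sum_i\E|Y_i''|^2<\infty .$$
Cut the positive integers into consecutive finite intervals $J_1,J_2,\dots$ with
$\sum_{i\in J_s}\E|Y_i'|^{2p}\ll2^{-s}$. Apply (A) with $r=2p$ on each interval,
taking the couplings independent, and then apply (B). We obtain iid standard
Gaussian variables $N_i$ such that
$$
\sum_{s\ge1}\Big\|\max_{k\in J_s}\Big|\sum_{i\in J_s,\,i\le k}
\big(Y_i'-\|Y_i'\|_2N_i\big)\Big|\,\Big\|_{2p}<\infty .
$$
So $\sum_i(Y_i'-\|Y_i'\|_2N_i)$ converges almost surely. So do $\sum_iY_i''$ and
$\sum_i(\|Y_i/H_i\|_2-\|Y_i'\|_2)N_i$, because each of these series has
independent centered terms with variances at most $\E|Y_i''|^2$. Hence
$\sum_i(Y_i-\|Y_i\|_2N_i)/H_i$ converges almost surely, and Kronecker's lemma
settles this case.

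In general, $\sum_i\E(\psi(Y_i^2/H_i^2)|z)$ is almost surely finite. By the
first case, for almost every value $w$ of $z$, the conditional laws of the two
sequences in the statement have a coupling $\pi$ carried by the Borel set
$\{(F,G):F_k-G_k=o(H_k)\}$. The pairs $(w,\pi)$ with this property form a Borel
set, for the weak topology on probability measures. By (C), we can choose $\pi$
as a universally measurable function of $w$. Its integral against the law of $z$
is the required coupling. $\square$

\bigskip

\noindent{\bf Proof of Theorem \ref{markov}.}

\smallskip
\noindent{\it Step 1: blocks.} Let $m_i=\lceil\kappa\log(i+1)\rceil$, $n_0=0$ and
$n_i=n_{i-1}+3m_i$. For $\kappa\ge1$ we have $n_i+1\le4\kappa(i+1)^2$, so we can
fix $\kappa$ such that $m_i\ge K\log(n_i+1)$ for all $i\ge1$. Thus, up to time
$n_i$, a gap of length $m_i$ makes past and future independent. In particular
the variables $z_i=x_{n_i}$ are independent. Put $z=(z_i)_{i\ge0}$ and
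$$
I_i=\{n_{i-1}+1,\dots,n_i\},\quad Y_i=\sum_{j\in I_i}f(x_j),\quad
M_i=\sum_{j\in I_i}|f(x_j)|,\quad H_i=3m_i\,i^{1/p}.
$$
By convexity, $\E\,\psi(M_i^2/H_i^2)\le\E\,\psi(i^{-2/p}f(x_0)^2)$. Moreover, for
$t\ge0$,
$$
\sum_{i\ge1}\psi(i^{-2/p}t^2)\le t^2\sum_{i\le t^p}i^{-2/p}
+t^{2p}\sum_{i>t^p}i^{-2}\ll t^p .
$$
Therefore $(M_i)$ is small, and so are $(Y_i)$ and $(D_i)$, where
$D_i=\E(M_i^2|z)^{1/2}$.

\smallskip
\noindent{\it Step 2: conditional means and variances.} By the Markov property,
the blocks $(x_j)_{j\in I_i}$ are independent given $z$, and the conditional law
of the $i$-th block depends only on $(z_{i-1},z_i)$. Let $s\le t$ belong to
$I_i$. The gaps $s-n_{i-1}$, $t-s$ and $n_i-t$ add up to $3m_i$, so at least one
of the following cases occurs.
\begin{itemize}
\item $s-n_{i-1}\ge m_i$. Then $z_{i-1}$ is independent of $(x_s,x_t,z_i)$, and
the law of $(x_s,x_t)$ given $z$ depends only on $z_i$.
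\item $n_i-t\ge m_i$. In the same way, this law depends only on $z_{i-1}$.
\item $t-s\ge m_i$. Then $(z_{i-1},x_s)$ is independent of $(x_t,z_i)$, so $x_s$
and $x_t$ are independent given $z$.
\end{itemize}
Hence each term $\E(f(x_s)|z)$ (take $s=t$) and each term
${\rm Cov}(f(x_s),f(x_t)|z)$ is a function of $z_{i-1}$ alone or of $z_i$ alone.
Summing these terms, we get
$$
\mu_i:=\E(Y_i|z)=a_i(z_{i-1})+b_i(z_i),\qquad
V_i:=\Var(Y_i|z)=u_i(z_{i-1})+v_i(z_i),
$$
where $a_i(z_{i-1})$ and $b_i(z_i)$ are centered and bounded in absolute value
by $\E(M_i|z)\le D_i$. Since $V_i\ge0$ and $z_{i-1},z_i$ are independent, the
essential infima of $u_i(z_{i-1})$ and $v_i(z_i)$ have a nonnegative sum. Moving
a constant from one function to the other, we may assume that both are
nonnegative. Both are then at most $V_i\le D_i^2$.

\smallskip
\noindent{\it Step 3: regrouping.} Let the $N_i',N_i''$ be iid standard Gaussian
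variables independent of $z$. Put $B_0=0$ and, for $i\ge1$,
$$
A_i=a_i(z_{i-1})+\sqrt{u_i(z_{i-1})}\,N_i',\quad
B_i=b_i(z_i)+\sqrt{v_i(z_i)}\,N_i'',\quad X_i=B_{i-1}+A_i .
$$
Since $|A_i|\le D_i(1+|N_i'|)$ and $|B_i|\le D_i(1+|N_i''|)$, these three
sequences are small. Given $z$, the variables $A_i+B_i$ are independent with
laws ${\mathcal N}(\mu_i,V_i)$. On the other hand, $X_i$ is a function of
$(z_{i-1},N_i',N_{i-1}'')$, so $X_1,\dots,X_k,B_k$ are independent and centered.
Let $t_k=\sum_{i\le k}\E(X_i^2)$. We apply Lemma \ref{gauss} first to $(Y_i)$,
conditionally on $z$, and then to $(X_i)$, without conditioning. As
$B_k=o(H_k)$, this gives
$$
U_{n_k}\approx\sum_{i=1}^k(A_i+B_i)=\sum_{i=1}^kX_i+B_k
\approx\sum_{i=1}^kX_i\approx W(t_k),
$$
where $W$ is a standard Brownian motion. By (B), we can define $W$ on an
extension of the original space so that $U_{n_k}-W(t_k)=o(H_k)$ almost surely.

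\smallskip
\noindent{\it Step 4: conclusion.} The variables $U_{n_k}$ and
$\sum_{i\le k}(A_i+B_i)$ have the same mean and variance given $z$, hence the
same second moment. Since $\E(B_k^2)\le2\E(M_k^2)\ll m_k^2$, it follows that
$$t_k=\E(U_{n_k}^2)-\E(B_k^2)=\sigma^2n_k+O(m_k^2).$$
For $n\ge1$, let $k$ be such that $n\in I_k$. Then $n$ is of order $k\log(k+1)$,
so $m_k$ is of order $\log(n+1)$ and $H_k$ is of order
$n^{1/p}(\log(n+1))^{1-1/p}$. We have
$$
|U_n-W(\sigma^2n)|\le M_k+|U_{n_k}-W(t_k)|+|W(t_k)-W(\sigma^2n)| .
$$
The first two terms are $o(H_k)$ almost surely. The last increment is a centered
Gaussian variable of variance $|t_k-\sigma^2n|\ll\log^2(n+1)$, so it is
$O(\log^2n)$ almost surely by the Borel--Cantelli lemma. This proves the
theorem, including when $\sigma=0$. $\square$

\end{document}
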